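\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.\/}}{\hfill$\Box$\vskip 0.08in}
\newenvironment{proofth}[1]
{\noindent{\bf Proof of Theorem~\ref{#1}.\/}}{\hfill$\Box$\vskip 0.08in}
\newenvironment{remark}{\vskip 0.08in\noindent{\bf Remark.\/}}{\vskip 0.08in}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\HCo}{\overline{\mathcal{H}}}
\newcommand{\ls}{[\![}
\newcommand{\rs}{]\!]}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Spanning Tree Model\\ for Khovanov Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spanning tree model, due to S.~Wehrli and to A.~Champanerkar and
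I.~Kofman, replaces the Khovanov complex of a connected link diagram by a
direct summand with two generators for each spanning tree of the Tait graph.
In this paper, we obtain the model from one triangular change of basis.
The proof applies to the formal Khovanov bracket over the integers, for every
numbering of the crossings, and it uses no Reidemeister moves and no
induction over mapping cones. As an application, we recover Wehrli's mutant
links with different Khovanov homology.
\end{abstract}

\section*{Introduction}

In \cite{kh1}, M.~Khovanov lifted the state sum for the Jones polynomial to a
chain complex, and in \cite{bn1}, D.~Bar--Natan refined this complex to a
complex of cobordisms, the formal Khovanov bracket. Both have one summand for
each Kauffman state. For the polynomial, M.~Thistlethwaite \cite{th} had found
a much smaller sum, indexed by the spanning trees of the Tait graph.
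S.~Wehrli \cite{we1} and, independently, A.~Champanerkar and I.~Kofman
\cite{ck} showed that Khovanov's complex can be reduced in the same way.
The version for the formal bracket is the main result of Chapter~4 of Wehrli's
thesis \cite[Theorem~8]{we2}, and it is the theorem which we prove here.

The earlier proofs divide the cube of states into smaller cubes, which belong
to the leaves of a binary tree. Each leaf is a diagram that can be undone by
first Reidemeister moves. Wehrli removes the curls one at a time, using the
behavior of the complex under this move. He then climbs the tree by
induction, using a lemma which carries contractible summands through a mapping
cone. Champanerkar and Kofman perform a sequence of elementary collapses, and
show that the collapses in one leaf preserve the incidence numbers in the
others. A.~Banerjee, A.~Chakraborty and S.~K.~Das \cite{bcd} construct an
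acyclic matching and apply algebraic Morse theory, which also gives them the
differential. K.~Boyle and D.~Spyropoulos \cite{bs} carried the approach of
\cite{we1,ck} over to $\mathbb{RP}^3$.

We keep the binary tree, which is needed to state the theorem, but we do not
simplify anything step by step. Instead, we change the basis. The usual basis
consists of products of dots, with at most one dot for each circle. We use
products of operators $y_k$, with at most one for each \emph{crossing} $k$ of
a leaf, where $y_k$ is essentially the difference or the sum of the two dots
next to $k$. Since dots commute with saddles, each edge map within a leaf then
sends a basis element to zero or, up to sign, to another basis element.
All cancellations can be read off at once.

In Section~1 we fix notations. Section~2 contains the theorem and its proof.
In Section~3 we use the theorem to recover the mutation examples of
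\cite[Chapter~3]{we2}.

Several ingredients have a history. The binary tree is taken from
\cite{we1,ck}, and goes back to \cite{th}. For a single curl, our basis is
the one familiar from the first Reidemeister move \cite{kh1}. The
elements $z_E$ below are closed formulas for the fundamental cycles, which are
defined recursively in \cite{ck}. Generators indexed by crossings were used
in odd Khovanov homology by J.~Bloom \cite{bl}. Pairing words at their first
suitable letter is a common device in algebraic Morse theory (cf.~\cite{sk}),
and the final splitting is a form of Gaussian elimination \cite{bn2}.
Our contribution is the use of the $y_k$ to treat all curls of all leaves
simultaneously.

\section{Khovanov homology}

In this section, we recall the definitions, with the conventions of \cite{we2}.

\subsection{Link diagrams and Kauffman states}

Let $D$ be a link diagram with numbered crossings. Each crossing has a
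$0$--smoothing and a $1$--smoothing. If $D$ is oriented, the smoothing which
respects the orientation is the $0$--smoothing at a positive crossing and the
$1$--smoothing at a negative one. We write $c_\pm(D)$ for the numbers of
positive and negative crossings, and $w(D):=c_+(D)-c_-(D)$.

A \emph{state} $S$ of $D$ is obtained by smoothing all crossings, and $r(D,S)$
is its number of $1$--smoothings. Let $\K_1(D)$ be the set of states with
exactly one circle. For connected $D$, these states correspond to the spanning
trees of the Tait graph. This explains the name of the model, but we will not
use it.

\subsection{The formal Khovanov bracket}\label{sbracket}

Consider the Frobenius system \cite{kh2}
$$
R:=\Z[h,t],\qquad A:=R[X]/(X^2-hX-t),
$$
whose comultiplication is the $A$--bimodule map given by
$$
\Delta(1)=X\otimes 1+1\otimes X-h\,1\otimes 1 .
$$
For a state $S$ with $n$ circles, let $A^S$ be the tensor product over $R$ of
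$n$ copies of $A$, one for each circle. The element
$\one_S:=1\otimes\dots\otimes 1$ has Jones degree $n$, and multiplication by
$X$, $h$, $t$ has degree $-2$, $-2$, $-4$, respectively. The shifts $[i]$ and
$\{j\}$ raise the homological degree and the Jones degree. We put
$$
C(D):=\bigoplus_S A^S[r(D,S)]\{r(D,S)\},\qquad d:=\sum_k d_k .
$$
Here $d_k$ vanishes on $A^S$ if $S$ has the $1$--smoothing at crossing $k$.
Otherwise it maps $A^S$ to $A^{S'}$, where $S'$ is $S$ with the smoothing at
$k$ changed. It is $\pm$ the multiplication if two circles merge, and
$\pm\Delta$ if a circle splits, with the usual signs. Setting $h=t=0$ gives
Khovanov's complex. We denote its homology by $\HCo(D)$. After an overall
shift of degrees, this is the Khovanov homology $\HC(L)$ of the oriented link.

The \emph{formal Khovanov bracket} $\ls D\rs$ is the same cube, with the
states themselves as objects and saddles as morphisms. It lives in the additive
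category of graded dotted cobordisms, modulo the sphere, dotted sphere and
neck--cutting relations. We use the following standard dictionary
(\cite[Lemma~4.1]{bn2}, \cite{kh2}; see also \cite[Section~2]{ks}).
\begin{quote}
\emph{The functor $\operatorname{Mor}(\emptyset,-)$ is an equivalence from
this category to the category of finitely generated graded free $R$--modules
and maps of degree zero. It sends $\ls D\rs$ to $C(D)$, and
$U:=\ls\bigcirc\rs$ to $A$.}
\end{quote}
It is an equivalence because the relations identify a circle with
$\emptyset\{1\}\oplus\emptyset\{-1\}$, and the endomorphism ring of
$\emptyset$ with $R$. Thus we may work with $C(D)$ throughout.

A complex \emph{destabilizes} to a subcomplex $M$ if it is a direct sum of
complexes $M\oplus N$, where $N$ is isomorphic to the mapping cone of an
isomorphism.

\subsection{Dots}

For a point $P$ of $D$ away from the crossings, let $X_P$ denote
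multiplication by $X$ on the factor of the circle through $P$.
Since multiplication and comultiplication are bimodule maps,
\begin{equation}\label{ecommute}
X_P\,d_k=d_k\,X_P\qquad\text{for all $P$ and $k$.}
\end{equation}
We fix a base point $*$ on $D$, and use $X_*$ to regard $C(D)$ as a complex of
$A$--modules.

At each crossing $k$, choose points $P_k$ and $Q_k$ on two opposite edges.
In either smoothing, they lie on different arcs. With $S$ and $S'$ as above,
\begin{equation}\label{eunit}
d_k\one_S=
\begin{cases}
\pm\one_{S'}&\text{if two circles merge,}\\
\pm(X_{P_k}+X_{Q_k}-h)\one_{S'}&\text{if a circle splits.}
\end{cases}
\end{equation}

\section{The spanning tree model}

In this section, $D$ is a connected diagram with numbered crossings.
We first describe the diagrams $D_S$ which occur in the theorem. Then we state
the theorem and prove it.

\subsection{The binary tree}

Start with $D$ as the root, and treat the crossings in order. When crossing
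$k$ is treated, look at each diagram which currently ends a branch. If both of
its smoothings at $k$ are connected, attach them as its children, with the
$0$--smoothing on the left. Otherwise do nothing. The diagrams which end the
branches after the last step are the \emph{leaves}.

Every state $S$ of $D$ is a state of exactly one leaf, denoted by $D_S$.
Suppose that crossing $k$ is smoothed in $D_S$, and that $S'$ arises by
changing this smoothing from $0$ to $1$. The paths from the root to $D_S$ and
$D_{S'}$ agree until they branch at $k$. Hence
\begin{equation}\label{eright}
\text{$D_{S'}$ lies to the right of $D_S$.}
\end{equation}

Every leaf $E$ is connected. Moreover, each crossing of $E$ has a smoothing
which disconnects $E$, because a disconnected diagram stays disconnected when
further crossings are smoothed. Orient $E$ arbitrarily. For a state $S$ of
$E$, let $T(S)$ be the set of crossings of $E$ at which $S$ has the oriented
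smoothing. We view $k\in T(S)$ as an edge which joins the circles through
$P_k$ and $Q_k$.

\begin{lemma}\label{ltree}
For every state $S$ of a leaf $E$, the circles of $S$ and the edges $T(S)$
form a tree. In particular, $E$ has exactly one state with a single circle,
namely the state with $T(S)=\emptyset$.
\end{lemma}
\begin{proof}
A disconnecting smoothing at $k$ cuts $E$ into two parts, each of which has two
ends at $k$. One of these ends is incoming and the other is outgoing, since all
other crossings have two ends of each kind. So the disconnecting smoothing is
the oriented one. For the Seifert state, which has the oriented smoothing
everywhere, our graph is therefore connected and all its edges are bridges.
Thus it is a tree. Changing the smoothing at an edge of a tree merges two
circles, and so contracts that edge. Every state of $E$ is reached by such
changes.
\end{proof}

The proof shows that a crossing of $E$ is positive precisely if its
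$0$--smoothing disconnects $E$. So the signs do not depend on the orientation.
By the lemma, $S\mapsto D_S$ is a bijection from $\K_1(D)$ to the set of leaves.

\subsection{Spanning tree model for the Khovanov bracket}

\begin{theorem}[\cite{we1,we2}]\label{ttree}
For every connected link diagram $D$ and every numbering of its crossings,
$\ls D\rs$ destabilizes to a subcomplex $ST(D)$ whose underlying object is
isomorphic to
$$
\bigoplus_{S\in\K_1(D)}U[r(D,S)-w(D_S)]\{r(D,S)-2w(D_S)\}.
$$
\end{theorem}

Setting $h=t=0$, we obtain the usual consequence.

\begin{corollary}\label{ctree}
Khovanov's complex of $D$ destabilizes to a complex of free abelian groups
with two generators for each $S\in\K_1(D)$, in the bidegrees
$$
\bigl(r(D,S)-w(D_S),\; r(D,S)-2w(D_S)\pm1\bigr).
$$
In particular, $\HCo(D)$ has rank at most $2\,\#\K_1(D)$.
\end{corollary}

\begin{proofth}{ttree}
\emph{1. A basis.}
Let $E$ be a leaf. For each crossing $k$ of $E$, put
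$$
y_k:=\begin{cases}
X_{P_k}-X_{Q_k}&\text{if $k$ is positive in $E$,}\\
X_{P_k}+X_{Q_k}-h&\text{if $k$ is negative in $E$.}
\end{cases}
$$
For a state $S$ of $E$ and a subset $I\subset T(S)$, put
$$
e(S,I):=\Bigl(\prod_{k\in I}y_k\Bigr)\one_S .
$$
For fixed $S$, these elements form an $A$--basis of $A^S$. To see this, begin
with the circle through $*$, and add the other circles one by one along the
tree $T(S)$. When the edge $k$ adds a circle, the algebra $B$ built so far
becomes $B\otimes A$. Here $y_k=\pm1\otimes X+\beta\otimes1$ for some
$\beta\in B$, so $\{1,y_k\}$ is a $B$--basis of $B\otimes A$.

Choosing $(S,I)$ amounts to choosing one of three possibilities at each
crossing of $E$. We name them as follows:
$$
\begin{array}{l|c|c|c}
&\text{source}&\text{target}&\text{neutral}\\ \hline
k\text{ positive}&k\in T(S)\setminus I&k\notin T(S)&k\in I\\
k\text{ negative}&k\notin T(S)&k\in I&k\in T(S)\setminus I
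\end{array}
$$
So the $e(S,I)$ are words in three letters, with one letter for each crossing
of $E$. The words of all leaves form a homogeneous $A$--basis of $C(D)$.

\medskip\noindent
\emph{2. The differential.}
Let $k$ be a crossing of $E$. We claim that, up to sign,
\begin{equation}\label{erule}
\begin{array}{l}
\text{$d_k$ turns a source at $k$ into a target and keeps the other letters;}\\
\text{it kills a word whose letter at $k$ is not a source.}
\end{array}
\end{equation}
If $S$ has the $1$--smoothing at $k$, then the letter is not a source and $d_k$
vanishes. Assume that $S$ has the $0$--smoothing. By \eqref{ecommute},
$d_ke(S,I)=(\prod_{l\in I}y_l)\,d_k\one_S$, and we apply \eqref{eunit}.

If $k$ is positive, then $k\in T(S)$, so two circles merge by
Lemma~\ref{ltree}. For $k\notin I$ we get $\pm e(S',I)$. For $k\in I$ we get
zero, because $P_k$ and $Q_k$ lie on the same circle of $S'$. If $k$ is
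negative, then $k\in T(S')$, so a circle splits and we get
$\pm e(S',I\cup\{k\})$. This proves \eqref{erule}.

\medskip\noindent
\emph{3. The change of basis.}
Each leaf $E$ has one word $z_E$ all of whose letters are neutral. Let $\ZZ$ be
the set of these words, and let $\V$ be the set of words, in all leaves, whose
first non--neutral letter is a source. For $v\in\V$, let $v^+$ be obtained by
turning this source into a target. Then $v\mapsto v^+$ is a bijection from
$\V$ onto the set $\V^+$ of all remaining words. By \eqref{erule} and
\eqref{eright},
$$
dv=\pm v^+ +(\text{terms in }\V)+(\text{terms in leaves further to the right}).
$$
Indeed, the crossings of the leaf which precede the first source contribute
zero, those which follow it contribute words in $\V$, and the smoothed
crossings lead to the right. Replacing every $v^+$ by $dv$ is therefore a
triangular substitution with diagonal entries $\pm1$. Hence
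$$
\ZZ\cup\V\cup d\V\quad\text{is a homogeneous $A$--basis of }C(D).
$$

\medskip\noindent
\emph{4. The splitting.}
The span $N$ of $\V\cup d\V$ is a subcomplex. It is isomorphic to the mapping
cone of the identity of the span of $\V$, taken with zero differential.
Define an $A$--linear map $H$ by $H(dv):=v$ and $H(v):=H(z_E):=0$. The chain map
$\rho:=dH+Hd$ takes values in $N$ and is the identity on $N$. Thus
$$
C(D)=\ker\rho\oplus N ,
$$
and $ST(D):=\ker\rho$ is free over $A$, with basis $z_E-Hdz_E$.

It remains to find the bidegree of $z_E$. Let $E=D_S$ with $S\in\K_1(D)$, and
write $c_\pm:=c_\pm(E)$. The word $z_E$ has $c_+$ factors $y_k$, and it lies
over the Seifert state $S_0$ of $E$, which has $c_++c_-+1$ circles. Since $S_0$
and $S$ differ at all crossings of $E$, its homological degree is
$$
r(D,S_0)=r(D,S)-c_++c_-=r(D,S)-w(E).
$$
Its Jones degree is
$$
r(D,S_0)+(c_++c_-+1)-2c_+=r(D,S)-2w(E)+1 .
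$$
As $1\in A$ has degree $1$, the element $z_E-Hdz_E$ generates a copy of
$A[r(D,S)-w(E)]\{r(D,S)-2w(E)\}$. The theorem now follows from the dictionary
of Subsection~\ref{sbracket}.
\end{proofth}

\begin{remark}
The decomposition is $A$--linear for any choice of base point. It therefore
also gives spanning tree models for the reduced complexes.
\end{remark}

\begin{remark}
The proof provides the differential as well. Write $d_{\mathcal{Y},\mathcal{X}}$
for the block of $d$ which leads from the words in $\mathcal{X}$ to the words in
$\mathcal{Y}$. By Step~3, the block $d_{\V^+,\V}$ is invertible. In
$C(D)/N\cong ST(D)$ we have $v=dv=0$, and so the differential has the matrix
$$
d_{\ZZ,\ZZ}-d_{\ZZ,\V}\,(d_{\V^+,\V})^{-1}\,d_{\V^+,\ZZ}
$$
in the basis $\ZZ$. For a description in terms of the Tait graph, see \cite{bcd}.
\end{remark}

\section{Conway mutation}

In this section, we deduce Wehrli's theorem on mutation
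\cite[Theorem~7]{we2}. The examples and the parity argument are his.
His proof quotes the computation of the homology of all $(2,n)$ torus links
from \cite{kh1}. We need only one Betti number, which Corollary~\ref{ctree}
supplies. Put
$$
I(L):=\sum_{i,j}u^i\dim_\Q(\HC^{i,j}(L)\otimes\Q)\in\Z[u^{\pm1}].
$$

\begin{theorem}[\cite{we2}]\label{tmutation}
If $K_1$ and $K_2$ are torus links of types $(2,n_1)$ and $(2,n_2)$ with
$|n_1|,|n_2|>2$, then $L:=\bigcirc\sqcup(K_1\#K_2)$ and $L':=K_1\sqcup K_2$ are
Conway mutants, and $I(L)\neq I(L')$.
\end{theorem}
\begin{proof}
Let $T_i$ be the tangle formed by two strands running from left to right, with
$K_i$ tied into the upper strand. The closure of $T_1T_2$ is $L$. A half--turn
of $T_2$ about the horizontal axis moves $K_2$ to the lower strand, and the
closure becomes $L'$. So the two links are mutants.

By the K\"unneth formula, $I(L)=2I(K_1\#K_2)$ and $I(L')=I(K_1)I(K_2)$.
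Since $(\Z/2\Z)[u^{\pm1}]$ is a domain, it suffices to show that each $K_i$ has
an odd Betti number. Mirroring dualizes Khovanov's complex, and reorienting
only shifts it. So let $D_n$ be the closure of the positive braid $\sigma_1^n$,
and let $b_i(n)$ be the rank of $\HCo^i(D_n)$. We show that $b_2(n)=1$ for
$n\geq3$.

The $0$--smoothing of a crossing of $D_n$ is $D_{n-1}$. The $1$--smoothing is a
chain of $n-1$ negative curls, and by Corollary~\ref{ctree} it spans a
subcomplex whose homology lies in degree $n$ only. The long exact sequence
gives $b_2(n)=b_2(n-1)$ for $n\geq4$.

The diagram $D_3$ has three leaves. They contribute two generators each, in the
homological degrees $0$, $2$ and $3$. Hence $b_2(3)=b_3(3)$. Finally, the state
of $D_3$ with three $1$--smoothings has three circles, any two of which meet at
a crossing. By \eqref{ecommute} and \eqref{eunit},
$$
\HCo^3(D_3)\otimes\Q\cong
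\Q[x_1,x_2,x_3]/(x_1^2,\,x_2^2,\,x_3^2,\,x_1+x_2,\,x_2+x_3,\,x_1+x_3)=\Q .
$$
Thus $b_3(3)=1$.
\end{proof}

\begin{thebibliography}{BCD}

\bibitem[BCD]{bcd} A.~Banerjee, A.~Chakraborty and S.~K.~Das,
\emph{A spanning tree model for Khovanov homology, Rasmussen's $s$--invariant
and exotic discs in the $4$--ball}, arXiv:2504.02625.

\bibitem[BN1]{bn1} D.~Bar--Natan,
\emph{Khovanov's homology for tangles and cobordisms},
Geom. Topol. 9 (2005), 1443--1499.

\bibitem[BN2]{bn2} D.~Bar--Natan,
\emph{Fast Khovanov homology computations},
J. Knot Theory Ramifications 16 (2007), 243--255.

\bibitem[Bl]{bl} J.~Bloom,
\emph{Odd Khovanov homology is mutation invariant},
Math. Res. Lett. 17 (2010), 1--10.

\bibitem[BS]{bs} K.~Boyle and D.~Spyropoulos,
\emph{Myopic Tutte polynomials and Khovanov homology in $\mathbb{RP}^3$},
arXiv:2609.40122.

\bibitem[CK]{ck} A.~Champanerkar and I.~Kofman,
\emph{Spanning trees and Khovanov homology},
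Proc. Amer. Math. Soc. 137 (2009), 2157--2167.

\bibitem[Kh1]{kh1} M.~Khovanov,
\emph{A categorification of the Jones polynomial},
Duke Math. J. 101 (2000), 359--426.

\bibitem[Kh2]{kh2} M.~Khovanov,
\emph{Link homology and Frobenius extensions},
Fund. Math. 190 (2006), 179--190.

\bibitem[KS]{ks} K.~Kim and T.~Sano,
\emph{A diagrammatic approach to the Rasmussen invariant via tangles and
cobordisms}, arXiv:2503.05414.

\bibitem[Sk]{sk} E.~Sk\"oldberg,
\emph{Morse theory from an algebraic viewpoint},
Trans. Amer. Math. Soc. 358 (2006), 115--129.

\bibitem[Th]{th} M.~Thistlethwaite,
\emph{A spanning tree expansion of the Jones polynomial},
Topology 26 (1987), 297--309.

\bibitem[We1]{we1} S.~Wehrli,
\emph{A spanning tree model for Khovanov homology},
J. Knot Theory Ramifications 17 (2008), 1561--1574.

\bibitem[We2]{we2} S.~Wehrli,
\emph{Contributions to Khovanov Homology},
thesis, Z\"urich, 2007, arXiv:0810.0778.

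\end{thebibliography}

\end{document}
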